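\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathds{1}}
\newcommand{\wto}{\overset{w}{\Rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that the time change formula characterizes spectral tail processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cite{Ja19} proved that a non-negative multivariate process which obeys the time change formula is the spectral tail process of an explicit stationary max-stable process. We give a short, self-contained proof of this theorem, for the same construction and for every dimension, norm and index. Stationarity follows from summing one double series in its two orders. The spectral tail process is read off from a single large Poisson point. No tail measure, auxiliary weights or vague convergence are needed. The mixed moving maxima representation in the summable case follows as a corollary.
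\end{abstract}

\section{Introduction}\label{Sec:Intro}
The extremes of a stationary heavy-tailed time series can be described by viewing the series from a time at which it is large. The limiting shape seen in this way is the spectral tail process of \cite{BaSe09}. This article is about the theorem which says what shapes can occur.

Fix $\alpha>0$ and a norm $\|\cdot\|$ on $\R^d$. The space of sequences $y=(y_t)_{t\in\Z}$, $y_t=(y_t^1,\ldots,y_t^d)\in\R^d$, carries the product topology, and $B$ is the backshift, $(By)_t=y_{t-1}$. Maxima and inequalities are componentwise. We write $\mathcal L$ for a law and $\wto$ for weak convergence of finite measures.

\begin{definition}\label{def:basic}
Let $X=(X_t)_{t\in\Z}$ be a stationary time series in $\R^d$.
\begin{enumerate}
\item[(i)] $X$ is \emph{regularly varying with index $\alpha$} if, for each vector $\xi=(X_s,\ldots,X_t)$ and some (equivalently, every) norm $|\cdot|$, the function $P(|\xi|>x)$ is regularly varying with index $-\alpha$ and $\mathcal L(\xi/|\xi|\mid|\xi|>x)$ converges weakly as $x\to\infty$.
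\item[(ii)] $X$ has \emph{spectral tail process} $\Theta$ if the finite-dimensional distributions of $X/\|X_0\|$, given $\|X_0\|>x$, converge weakly to those of $\Theta$ as $x\to\infty$.
\item[(iii)] A non-negative $X$ is \emph{max-stable with index $\alpha$} if $P(X\le z)^n=P(X\le n^{-1/\alpha}z)$ for all $n\in\N$ and all $z\in([0,\infty]^d)^\Z$ with finitely many finite entries.
\end{enumerate}
\end{definition}

By \cite{BaSe09}, Theorem 3.1, the spectral tail process of a stationary regularly varying series has the following property, known as the time change formula.

\begin{property}[TCF]
A process $\Theta=(\Theta_t)_{t\in\Z}$ has \emph{Property (TCF)} if $\|\Theta_0\|=1$ a.s.\ and
\begin{equation}\label{TCF}
E\big(f(B^i\Theta)\big)=E\Big(f\big(\Theta/\|\Theta_i\|\big)\,\|\Theta_i\|^\alpha\,\I_{\{\Theta_i\ne0\}}\Big),\qquad i\in\Z,
\end{equation}
for all bounded continuous $f$ which depend on finitely many coordinates and vanish on $\{y_0=0\}$.
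\end{property}

The converse is Theorem 4.2 of \cite{Ja19}, restated as Theorem \ref{the:general} below. The original proof compares intensity measures on finite windows, by an induction on the window length and a radial substitution. It then obtains the limit measures of regular variation from convergence on complements of rectangles, and recovers $\Theta$ from these measures.

The closest later proof is that of \cite{DoHaSo18}, Theorem 2.9 and Section 3, which covers more general state spaces. There the shifts of $\Theta$ are normalized by a weighted $\ell^\alpha$-norm and mixed into an infinite measure on the sequence space, the tail measure. Its restrictions to the sets $\{\|y_h\|>1\}$ are computed, and a uniqueness lemma gives shift invariance. Regular variation of Poisson point measures then leads to a time series. Weighted representations of this kind also appear in \cite{Ha21} and \cite{HaKu21}, and \cite{La23} treats the tail measure by Palm calculus.

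The proof given here does without the intermediate measure, and so without the steps needed to construct it, to identify it and to prove convergence to it. The process in question is a maximum over independent layers, one for each time point, and its two main properties have separate, direct reasons. It is stationary because a time shift only changes the order of summation in the double series \eqref{Eq:double}. It has spectral tail process $\Theta$ because a large value at time $0$ comes from one large point of layer $0$, see \eqref{Eq:onepoint}. We use only elementary facts about Poisson processes and weak convergence, and quote no result from extreme value theory.

The individual devices have precedents. The construction is due to \cite{Ja19}, whose proof also uses that the shifted sets $Q_j$ form a partition and that only one layer is visible at time $0$. Formula \eqref{Eq:df} is the usual one for a representation in the sense of \cite{dH84}. Forms of \eqref{TCF} for homogeneous functions are used in \cite{Ha18}, \cite{PlSo18} and \cite{DoHaSo18}. The double series is a mass transport argument, of the kind used to compare anchoring maps of clusters in \cite{KuSo20}, Section 5.4, and \cite{BaPl21}. Isolating one large point is the classical single big jump principle, which also underlies Section 3 of \cite{DoHaSo18}. The last step of the proof is the decomposition by the first exceedance from \cite{BaSe09}. Our contribution is the direct route from \eqref{TCF} to the theorem.

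Section \ref{Sec:Sym} puts Property (TCF) into a symmetric form, and Section \ref{Sec:general} proves the theorem. Section \ref{Sec:SC}, which is not needed for that proof, deduces the results of \cite{Ja19} on the mixed moving maxima construction.

\section{A symmetric form of Property (TCF)}\label{Sec:Sym}
Call $H:(\R^d)^\Z\to[0,\infty)$ \emph{homogeneous} if it is measurable and $H(cy)=c^\alpha H(y)$ for all $c>0$ and all $y$. For such functions the rescaling and the weight in \eqref{TCF} cancel.

\begin{lemma}\label{lem:sym}
Let $\Theta$ have Property (TCF) and let $j,k\in\Z$. If $H$ is homogeneous and vanishes outside $\{y_j\ne0,\,y_k\ne0\}$, then
\[ E\big(H(B^j\Theta)\big)=E\big(H(B^k\Theta)\big). \]
\end{lemma}
\begin{proof}
Put $f(y)=g(y)\min(\|y_0\|,1)$ in \eqref{TCF}, with $g$ a bounded continuous function of finitely many coordinates. The two sides are integrals of $g$ against two measures. These are finite (take $g=1$) and have the same finite-dimensional marginals, so they coincide. Hence \eqref{TCF} holds for all measurable $f\ge0$ which vanish on $\{y_0=0\}$.

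Now take $i=j-k$ and $f=H\circ B^k$, which is homogeneous and vanishes outside $\{y_i\neq0,\,y_0\neq0\}$. The left side of \eqref{TCF} is $E(H(B^j\Theta))$, and the right side is $E(f(\Theta))=E(H(B^k\Theta))$.
\end{proof}

\section{A max-stable process with given spectral tail process in the general case}\label{Sec:general}
Let $Q_0=\{\theta:\theta_0\ne0\}$ and, for $k\ge1$,
\[ Q_k=\{\theta\in Q_0:\theta_1=\dots=\theta_{2k}=0\},\qquad
Q_{-k}=\{\theta\in Q_0:\theta_{-2k+1}=\dots=\theta_{-1}=0\}. \]

\begin{theorem}[\citealp{Ja19}, Theorem 4.2]\label{the:general}
Let $\Theta$ take values in $[0,\infty)^d$ and have Property (TCF). Let $(U_i^{(j)},\Theta^{(j,i)})_{i\in\N}$, $j\in\Z$, be independent Poisson processes on $(0,\infty)\times([0,\infty)^d)^\Z$, each with intensity $\alpha u^{-\alpha-1}du\otimes P(\Theta\in d\theta)$. Then
\begin{equation}\label{Eq:Z}
Z_t=\bigvee_{j\in\Z}\bigvee_{i\in\N}U_i^{(j)}\,\I_{\{\Theta^{(j,i)}\in Q_j\}}\,\Theta^{(j,i)}_{t+j},\qquad t\in\Z,
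\end{equation}
is almost surely finite and stationary, is max-stable and regularly varying with index $\alpha$, and has spectral tail process $\Theta$.
\end{theorem}

\begin{proof}
We call the $j$th Poisson process layer $j$. The set $A_j=B^jQ_{-j}$ consists of the sequences whose first non-zero coordinate, in the order $0,1,-1,2,-2,\ldots$, has index $j$. Thus
\begin{equation}\label{Eq:part}
\text{the $A_j$ are scale invariant, they partition $\{y\ne0\}$, and $A_j\subset\{y_j\ne0\}$.}
\end{equation}
A point $(u,\theta)$ of layer $-j$ contributes the path $uB^j\theta$ to $Z$ if $B^j\theta\in A_j$, and nothing otherwise.

\smallskip
\emph{1. Max-stability.}
For $z\in((0,\infty]^d)^\Z$ with finitely many finite entries, let $H_z(y)=\max_{t,l}(|y_t^l|/z_t^l)^\alpha$. For $y\ge0$, the set $\{u:uy\not\le z\}$ has mass $H_z(y)$ under $\alpha u^{-\alpha-1}du$. The Poisson void probabilities therefore give
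\begin{equation}\label{Eq:df}
P(Z\le z)=e^{-V(H_z)},\qquad\text{where}\quad V(H)=\sum_{j\in\Z}E\big((H\I_{A_j})(B^j\Theta)\big).
\end{equation}
These probabilities determine the law of $Z$ as a process in $[0,\infty]^d$. Since $H_{n^{-1/\alpha}z}=nH_z$, we have $P(Z\le z)^n=P(Z\le n^{-1/\alpha}z)$. This extends to $z$ with zero entries by continuity from above.

\smallskip
\emph{2. Stationarity.}
The shifted sets $A_k'=BA_{k-1}$ also satisfy \eqref{Eq:part}. For homogeneous $H$, Lemma \ref{lem:sym} thus applies to $H\I_{A_j\cap A_k'}$. As $\Theta\neq0$ a.s.\ and all terms are non-negative,
\begin{equation}\label{Eq:double}
V(H)=\sum_j\sum_kE\big((H\I_{A_j\cap A_k'})(B^j\Theta)\big)
=\sum_k\sum_jE\big((H\I_{A_j\cap A_k'})(B^k\Theta)\big).
\end{equation}
Summing over $j$ leaves $\sum_kE\big(H(B^k\Theta)\I_{A_{k-1}}(B^{k-1}\Theta)\big)=V(H\circ B)$. Since $H_z\circ B=H_{B^{-1}z}$, formula \eqref{Eq:df} yields $P(Z\le z)=P(BZ\le z)$.

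\smallskip
\emph{3. Finiteness and the spectral tail process.}
For $j\ne0$, all paths in $A_j$ vanish at time $0$, so $Z_0=\bigvee_iU_i^{(0)}\Theta_0^{(0,i)}$. The $\Theta_0^{(0,i)}$ are unit vectors and $\|\cdot\|$ is equivalent to the maximum norm. Hence there is a constant $\varepsilon\in(0,1)$ with
\begin{equation}\label{Eq:bound}
\varepsilon\|Z_0\|\le\max_iU_i^{(0)}<\infty\quad\text{a.s.}
\end{equation}
By stationarity, all $Z_t$ are finite a.s.

The number $N$ of points of layer $0$ with $U_i^{(0)}>\varepsilon x$ is Poisson with mean $\lambda=(\varepsilon x)^{-\alpha}$. Let $R_x$ be the process \eqref{Eq:Z} with these points deleted. It is independent of them, and $0\le R_x\le Z$, so $R_x/x\to0$ a.s.\ as $x\to\infty$. Given $N=1$, the deleted point is distributed as $(\varepsilon xY,\Theta)$. Here $P(Y>u)=u^{-\alpha}$ for $u\ge1$, and we take $Y$, $\Theta$ and the layers to be independent.

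Let $g(y)=f(y)\I_{\{\|y_0\|>1\}}$ with $f$ bounded and continuous. By \eqref{Eq:bound}, $g(Z/x)=0$ on $\{N=0\}$. Moreover, $P(N\ge2)\le\lambda^2$. Therefore, as $x\to\infty$,
\begin{equation}\label{Eq:onepoint}
\begin{split}
x^\alpha E\big(g(Z/x)\big)&=\varepsilon^{-\alpha}e^{-\lambda}E\big(g(\varepsilon Y\Theta\vee(R_x/x))\big)+O(x^{-\alpha})\\
&\to\varepsilon^{-\alpha}E\big(g(\varepsilon Y\Theta)\big)=E\big(f(Y\Theta)\big).
\end{split}
\end{equation}
The limit holds by bounded convergence, as $g$ is continuous at $\varepsilon Y\Theta$ outside the null event $\{\varepsilon Y=1\}$. The last equality holds because $\{\varepsilon Y>1\}$ has probability $\varepsilon^\alpha$ and, given this event, $\varepsilon Y$ has the law of $Y$. Dividing by the case $f=1$ gives $\mathcal L(Z/x\mid\|Z_0\|>x)\wto\mathcal L(Y\Theta)$. Applying the map $y\mapsto y/\|y_0\|$, which is continuous on $\{y_0\ne0\}$, shows that the spectral tail process is $\Theta$.

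\smallskip
\emph{4. Regular variation.}
Let $\xi=(Z_s,\ldots,Z_t)$ and $|\xi|=\max_{s\le k\le t}\|Z_k\|$, and put $D_k=\{y:\|y_l\|\le1\text{ for }s\le l<k\}$. Since $Y$ has a density, $P(YB^k\Theta\in\partial D_k)=0$. Splitting by the first exceedance and using stationarity and \eqref{Eq:onepoint}, we get
\[
x^\alpha P(Z/x\in\cdot\,,\,|\xi|>x)=\sum_{k=s}^tx^\alpha P(Z/x\in\cdot\cap D_k,\,\|Z_k\|>x)
\wto\sum_{k=s}^tP(YB^k\Theta\in\cdot\cap D_k).
\]
The limit is finite, and its term $k=s$ has mass $1$. So $x^\alpha P(|\xi|>x)$ has a positive finite limit, and $\mathcal L(\xi/|\xi|\mid|\xi|>x)$ converges by continuous mapping.
\end{proof}

\begin{remark}\label{rem:used}
Of Property (TCF), the proof uses only that $\|\Theta_0\|=1$ a.s.\ and that the conclusion of Lemma \ref{lem:sym} holds. The latter enters once, in \eqref{Eq:double}.
\end{remark}

\section{The mixed moving maxima process under Property (SC)}\label{Sec:SC}
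\cite{Ja19} gives a second construction, with a separate proof, under the following summability condition.

\begin{property}[SC]
A process $\Theta$ has \emph{Property (SC)} if $\|\Theta\|_\alpha=(\sum_{t\in\Z}\|\Theta_t\|^\alpha)^{1/\alpha}$ lies in $(0,\infty)$ a.s.
\end{property}

In this case let $W=\Theta/\|\Theta\|_\alpha$. Choose a random integer $K$ with $P(K=k\mid\Theta)=\|W_k\|^\alpha$ and set $\Theta^{\rm RS}=B^{-K}W/\|W_K\|$. The second construction turns out to be, in law, a special case of \eqref{Eq:Z}.

\begin{corollary}[\citealp{Ja19}, Theorem 3.2 and Corollary 3.3]
Let $\Theta$ take values in $[0,\infty)^d$ and have Property (SC). With Poisson processes as in Theorem \ref{the:general}, let
\[ M_t=\bigvee_{j\in\Z}\bigvee_{i\in\N}U_i^{(j)}\frac{\Theta_{t+j}^{(j,i)}}{\|\Theta^{(j,i)}\|_\alpha},\qquad t\in\Z. \]
Then $M$ is almost surely finite and stationary, is max-stable and regularly varying with index $\alpha$, and has spectral tail process $\Theta^{\rm RS}$. If $\Theta$ also has Property (TCF), then $M$ has the law of $Z$, and hence spectral tail process $\Theta$.
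\end{corollary}
\begin{proof}
As in \eqref{Eq:df}, $P(M\le z)=e^{-L(H_z)}$, where $L(H)=\sum_kE(H(B^kW))=L(H\circ B)$. For homogeneous $H$, the definition of $\Theta^{\rm RS}$ gives $E(H(\Theta^{\rm RS}))=L(H\I_{\{y_0\ne0\}})$, and so
\[ E\big(H(B^j\Theta^{\rm RS})\big)=L(H\I_{\{y_j\ne0\}}),\qquad j\in\Z. \]
Thus $\Theta^{\rm RS}$ satisfies the conclusion of Lemma \ref{lem:sym}, and $\|\Theta^{\rm RS}_0\|=1$. By Remark \ref{rem:used}, the process \eqref{Eq:Z} built from $\Theta^{\rm RS}$ has all the properties in the first assertion. Its functional $V$ is $\sum_jL(H\I_{A_j})=L(H)$, so it has the law of $M$.

Now let $\Theta$ have Property (TCF). Put $w_k(y)=\|y_k\|^\alpha/\|y\|_\alpha^\alpha$ if $0<\|y\|_\alpha<\infty$, and $w_k(y)=0$ otherwise. This function is scale invariant and vanishes on $\{y_k=0\}$, and $\sum_kw_k(B^j\Theta)=1$ a.s. So \eqref{Eq:double} holds with $w_k$ in place of $\I_{A_k'}$, and gives $V(H)=\sum_kE((Hw_k)(B^k\Theta))=L(H)$.
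\end{proof}

\end{document}
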